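\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sym}{\mathrm{Sym}}
\begin{document}
\title{How much entanglement does the easy measurement verify?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Enk showed that the two-copy measurement of concurrence can report entanglement that is not there \cite{enk06}, and later proposed to repair it by pairing the copies at random \cite{enk09}. I determine exactly what the repaired measurement verifies when nothing is assumed about the source, not even a bound on its dimension. Let $P$ be the frequency of antisymmetric outcomes and $Q$ the frequency with which the two parties disagree. Asymptotically, the least entanglement of formation per copy is that of two qubits with concurrence $2\sqrt{P(1-P)-Q}$, and it is zero if $Q\ge P(1-P)$. The existing formulas claim more. In particular, an explicit separable source reproduces the statistics of an entangled Werner state for every pairing.
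\end{abstract}

Ref.~\cite{enk06} criticizes an experiment \cite{walborn} that inferred concurrence from swap tests on two copies of a state. It shows by examples that this method, and its extension to mixed states \cite{mb}, can overestimate entanglement. It also observes that an adversary who knows which copies will be measured together can dictate the outcomes. The criticism was developed in \cite{elk}, and applies to the later experiment \cite{schmid} as well. These results say that the measurement can fail. They leave open how much it proves.

The closest answer I know is Ref.~\cite{enk09}. There many copies are stored and paired at random, and Renner's de Finetti theorem \cite{renner} is used to recover the bound of \cite{mb} for the states in an approximately independent description of the source. The systems are taken to be qubits, and a footnote points out that this is itself an assumption. I show here that the assumption is essential: without it the bound is false for any number of copies. I then give the bound that replaces it. The new bound concerns the entanglement of the actual joint state, holds uniformly in the dimension, and cannot be raised for any value of the data.

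The measurement is as follows. Alice holds systems $A_1,\dots,A_N$ and Bob holds $B_1,\dots,B_N$, with $N$ even. Each system has a finite dimension $d$, which is unknown and may depend on $N$. The joint state $\rho$ of all $2N$ systems is arbitrary. After receiving it, Alice and Bob choose a uniformly random partition of the sites $1,\dots,N$ into pairs, the same for both. Each of them measures, on every pair, whether their two systems are symmetric or antisymmetric. Let $\hat P$ be the fraction of all $N$ outcomes that are antisymmetric, and $\hat Q$ the fraction of the $N/2$ pairs on which Alice and Bob disagree. The data lie in the triangle
\begin{equation}\label{triangle}
0\le Q\le 2\min\{P,1-P\}.
\end{equation}

Put $s=1-2P$ and $t=1-2Q$. For independent copies of a state $\sigma$, the mean values are $s=(\tr\sigma_A^2+\tr\sigma_B^2)/2$ and $t=\tr\sigma^2$. The pure-state formula used in \cite{walborn} is then $C^2=4P$, and the mixed-state bound of \cite{mb} is $C^2\ge 4(P-Q)$. The quantity that replaces them is given by
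\begin{equation}\label{C}
C(P,Q)^2=4\max\{0,\,P-Q-P^2\}=\max\{0,\,2t-1-s^2\},
\end{equation}
with $C(P,Q)\ge0$. I write $\hat C=C(\hat P,\hat Q)$.

Entropies are in bits. The entropy of entanglement of a pure state is $S(\psi)$, and its convex roof is the entanglement of formation $E_F$, always taken between all of Alice's and all of Bob's systems. Two qubits with concurrence $C$ have entanglement of formation \cite{wootters}
\[
\cE(C)=h\Big(\tfrac12\big(1+\sqrt{1-C^2}\big)\Big),
\]
where $h$ is the binary entropy. This function is continuous, convex and strictly increasing on $[0,1]$. I set $\cE(C)=0$ for $C<0$, which keeps it convex.

\medskip\noindent{\bf Theorem.}
{\em (a) For every $(P,Q)$ in the triangle (\ref{triangle}) and every even $N$ there is a state $\rho$, with $d=N+1$, such that $E_F(\rho)\le N\cE(C(P,Q))$ and the following holds. Whatever the pairing, the results on different pairs are independent and identically distributed, and $\hat P,\hat Q$ have means $P,Q$. The state is separable if $Q\ge P(1-P)$.

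(b) For every $\varepsilon>0$ there is a sequence $\zeta_N\to0$ such that, for all $d$, all $x\ge0$ and every mixture $\rho$ of pure states of Schmidt rank at most $2^{Nx}$,
\[
\Pr\big[\cE(\hat C)>x+\varepsilon\big]\le\zeta_N .
\]

(c) There is a sequence $\eta_N\to0$ such that, for all $d$ and all $\rho$,
\[
\frac1N E_F(\rho)\ \ge\ \mathbb E\big[\cE(\hat C)\big]-\eta_N .
\]}

Hence, among all sources whose data converge in probability to $(P,Q)$, the least asymptotic entanglement of formation per copy is exactly $\cE(C(P,Q))$. The proof has three parts: a construction of the sources, a bound on how symmetric a weakly entangled state can be, and the statistics of random pairings.

\medskip
{\bf First}, a source can make some of its systems behave as fermions. For $x\in\{0,1\}^N$ with $m$ ones, define $\ket{\tilde x}\in(\mathbb C^{N+1})^{\otimes N}$ as follows. The sites with $x_i=0$ are in level $0$. The other sites, in increasing order, carry the totally antisymmetric state of levels $1,\dots,m$. These vectors are orthonormal, and a permutation of the sites maps each of them to another one up to a sign. Exchanging two zeros gives the factor $+1$, and exchanging two ones gives $-1$. The source takes $\sigma^{\otimes N}$, for a two-qubit state $\sigma$, and applies the isometry $\ket x\mapsto\ket{\tilde x}$ on each side. Since this is local, $E_F(\rho)\le NE_F(\sigma)$.

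For $Q\le P(1-P)$ take $C=C(P,Q)$ and
\begin{equation}\label{sigma}
\sigma=(1-P)\op{00}{00}+P\op{11}{11}+\frac C2\big(\op{00}{11}+\op{11}{00}\big).
\end{equation}
This state has concurrence $C$. Write $\sigma_{jk}=\bra{jj}\sigma\ket{kk}$. Fix a pairing and two sets $I,I'$ of its pairs. Let $U_I$ be the product of Alice's swaps in $I$, and $V_{I'}$ the product of Bob's swaps in $I'$. Then
\[
\tr\big[\rho\,(U_I\otimes V_{I'})\big]=\sum_{x,y}\Big(\prod_i\sigma_{x_iy_i}\Big)\bra{\tilde y}U_I\ket{\tilde x}\,\bra{\tilde y}V_{I'}\ket{\tilde x}.
\]
A term survives only if $x$ is constant on every pair lying in exactly one of $I,I'$, and $y$ is $x$ with the pairs of $I\cap I'$ exchanged. The signs coming from $I\cap I'$ are the same on both sides and cancel. So the sum factorizes over the pairs. A pair in exactly one of the sets contributes $(1-P)^2-P^2=1-2P$, a pair in both contributes $\tr\sigma^2=1-2Q$, and any other pair contributes $1$. These are all the moments of the $\pm1$-valued outcomes, so the outcomes have the distribution claimed.

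For $Q\ge P(1-P)$ take $\sigma$ diagonal, with weights $1-P-w/2$, $w$ and $P-w/2$ on $\ket{00}$, $\ket{01}$ and $\ket{11}$. Then $\rho$ is separable. The moments factorize again, because $\bra{\tilde x}U_I\ket{\tilde x}$ is a product of factors $+1$, $-1$ or $0$, one for each pair in $I$. The mean of $\hat P$ is $P$, and the mean of $1-2\hat Q$ is $(1-P-w/2)^2+(P-w/2)^2-w^2$. Thus $\hat Q$ has mean $P(1-P)+w/2+w^2/4$. As $w$ runs from $0$ to $2\min\{P,1-P\}$, this covers the rest of the triangle. Part (a) follows.

As an example, take (\ref{sigma}) with $P=1/4$ and $C=0$, so that $Q=3/16$. The two-qubit Werner state of visibility $1/\sqrt2$ has purity $5/8$, local purities $1/2$ and concurrence about $0.56$. Independent copies of it give exactly the same distribution of outcomes as this separable source, for every $N$ and every pairing. The bound of \cite{mb} would report a concurrence of at least $1/2$ for both.

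\medskip
{\bf Second}, no source can do better. Let $U$ and $V$ be the actions of the symmetric group on Alice's and Bob's systems, and let $W=U\otimes V$. Their irreducible components are labelled by Young diagrams $\lambda$, $\mu$ and $\nu$ respectively, and these three labels are commuting observables. (For independent copies they estimate spectra \cite{kw,cm}.) I write $[\kappa]$ for the irreducible representation with diagram $\kappa$, and $\kappa_i$, $\kappa_j'$ for the row and column lengths. The following standard facts will be used \cite{fulton,macdonald}.
\begin{itemize}
\item[(R1)] $[\kappa]$ has a nonzero vector invariant under the permutations of $m$ given sites if and only if $\kappa_1\ge m$. The restriction of $[\kappa]$ to those permutations contains only diagrams that fit inside $\kappa$.
\item[(R2)] The representation induced from $[\kappa]\otimes[\theta]$ contains the diagram formed from the rows of $\kappa$ and $\theta$, and the diagram formed from their columns. Every diagram it contains has first row at most $\kappa_1+\theta_1$.
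\item[(R3)] $(\mathbb C^g)^{\otimes n}=\bigoplus_\kappa\mathcal Q_\kappa\otimes[\kappa]$, summed over diagrams with at most $g$ rows. Here $\mathcal Q_\kappa$ is an irreducible representation of $U(g)$, of dimension at most $(n+1)^{g^2}$. For any unit vector $u$, the largest eigenvalue of $\sum_i\op uu_i$ on $\mathcal Q_\kappa$ is $\kappa_1$.
\end{itemize}

\noindent{\bf Proposition.} {\em For every $\delta\in(0,1)$ there is a sequence $\xi_N\to0$ with the following property. Let $\psi$ be a pure state with definite labels $\lambda,\mu$ and Schmidt rank at most $2^{N\cE(C)}$, where $0\le C\le1$. Put
\[
z=\frac{\max\{\lambda_1+\mu_1,\ \lambda_1'+\mu_1',\ N\}}N-1,\qquad F=\frac{1+\sqrt{z^2+C^2}}2 .
\]
Then $\Pr_\psi[\nu_1>(F+5\delta)N]\le\xi_N$.}

\medskip
The proof needs a lower bound on entropy that does not rely on a tensor product structure of the sites. The next lemma adapts the induction in Beigi's logarithmic Sobolev inequality for qubits \cite{beigi}.

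\medskip\noindent{\bf Lemma.} {\em Let $\Pi_1,\dots,\Pi_n$ be commuting projectors on Alice's space. Let $L_i=\Pi_iL_i(1-\Pi_i)$ be contractions such that $L_i$ commutes with $\Pi_j$ for $j\neq i$. Let $\Pi_i',L_i'$ satisfy the same conditions on Bob's space, and put
\begin{equation}\label{Y}
Y_i=L_i\otimes L_i'+L_i^\dagger\otimes L_i'^\dagger-\Pi_i\otimes(1-\Pi_i')-(1-\Pi_i)\otimes\Pi_i' .
\end{equation}
Then $\|Y_i\|\le1$, and every pure state $\chi$ satisfies $S(\chi)\ge\sum_i\cE(\langle Y_i\rangle_\chi)$.}

\medskip
The norm bound holds because the first two terms of (\ref{Y}) form a contraction on the subspace where $\Pi_i$ and $\Pi_i'$ agree, while $Y_i=-1$ on the complement.

For the entropy bound, identify a pure state with its matrix of coefficients. King's inequality \cite{king} states that for a positive semidefinite matrix $X$ with blocks $X_{jk}$, $j,k\in\{0,1\}$, and for $1\le p\le2$,
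\[
\|X\|_p\ge\|m_p\|_p,\qquad (m_p)_{jk}=\|X_{jk}\|_p .
\]
These are Schatten norms, and blocks of unequal size can be padded with zeros. Let $\|X\|_2=1$ and $x_{jk}=\|X_{jk}\|_2$. At $p=2$ there is equality. The derivative of $\tr X^p$ at $p=2$ is $-\frac{\ln2}2S(X)$, and that of $\|X_{jk}\|_p$ is $-\frac{\ln 2}4x_{jk}S(X_{jk}/x_{jk})$. Comparing derivatives gives, as in \cite{bdr,beigi},
\begin{equation}\label{chain}
S(X)\ge S(m_2)+\sum_{j,k}x_{jk}^2\,S(X_{jk}/x_{jk}),
\end{equation}
where zero blocks are omitted.

Now argue by induction on $n$, the case $n=0$ being trivial. Pad the two spaces to equal dimension and use Schmidt bases. Then $\chi$ is a matrix $X\ge0$, and $\langle A\otimes B\rangle=\tr(XAXB^T)$. The form $(A,A')\mapsto\tr(XAXA'^\dagger)$ is positive semidefinite, so
\[
2\,\mathrm{Re}\,\langle A\otimes B\rangle\le\langle A\otimes\bar A\rangle+\langle\bar B\otimes B\rangle .
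\]
The last two terms of (\ref{Y}) add up to $[(2\Pi_i-1)\otimes(2\Pi_i'-1)-1]/2$. Hence $\langle Y_i\rangle$ is at most the average of two expressions of the same kind. In one, Bob's operators are replaced by the complex conjugates of Alice's, and in the other the roles are reversed. Since $\cE$ is convex and nondecreasing, it suffices to treat $\Pi_i'=\bar\Pi_i$, $L_i'=\bar L_i$.

Split $X$ into blocks with respect to $\Pi_1$ and $1-\Pi_1$. Then
\[
\langle Y_1\rangle=2\,\tr(X_{00}L_1X_{11}L_1^\dagger)-2x_{01}^2\le2(x_{00}x_{11}-x_{01}^2)=2\det m_2 .
\]
The two-qubit state $m_2$ has concurrence $2|\det m_2|$, so $S(m_2)\ge\cE(\langle Y_1\rangle)$. The normalized blocks are the states left by measuring $\Pi_1$ and $\Pi_1'$, and they occur with probabilities $x_{jk}^2$. This measurement commutes with $Y_i$ for $i\ge2$, so on average it preserves $\langle Y_i\rangle$. Applying the induction hypothesis to the blocks, and using convexity in (\ref{chain}), proves the Lemma.

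\medskip
The Proposition is proved in five steps. Fix an integer $K$ with $(\delta K/2e)^\delta\ge8$. Throughout, ``large $N$'' and $o(1)$ depend only on $\delta$.

{\em (i) Replacing the unknown systems.} Cut $\lambda$ into its first $K$ rows $\lambda^+$, the first $K$ columns $\lambda^-$ of what remains, and the rest $\lambda^0$. All rows and columns of $\lambda^0$ have length at most $N/K$.

Let $\cA=\cA_+\oplus\cA_-\oplus\cA_0$, with summands of dimensions $K$, $K$ and $N$. Call the basis vectors of these summands letters. A letter has parity $a=1$ if it lies in $\cA_-$, and $a=0$ otherwise. The symmetric group acts on $\cA^{\otimes N}$ by the graded action \cite{br}, in which the transposition of sites $i<j$ exchanges their letters with the sign
\begin{equation}\label{sign}
(-1)^{a_ia_j+(a_i+a_j)\sum_{i<k<j}a_k}.
\end{equation}
The subspace with $n_+,n_-,n_0$ letters in the three summands is induced from $\cA_+^{\otimes n_+}$, from $\cA_-^{\otimes n_-}$ times the sign representation, and from $\cA_0^{\otimes n_0}$. By (R3), these contain $[\lambda^+]$, $[\lambda^-]$ and $[\lambda^0]$ when the $n$'s are the sizes of those diagrams. By (R2), the representation induced from these three contains $[\lambda]$.

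So Alice's space with label $\lambda$ embeds isometrically into $\cA^{\otimes N}$ times a multiplicity space, in a way that intertwines the permutations. By (R3) and (R1), the image has two properties.
\begin{itemize}
\item[(E1)] For a unit vector $u\in\cA_+$, the operator $n_u=\sum_i\op uu_i$ takes only values at most $\lambda_1$. For $u\in\cA_-$ it takes only values at most $\lambda_1'$.
\item[(E2)] After projecting all sites of a set $J$ onto $\cA_0$, the permutations of $J$ act only through diagrams that fit inside $\lambda^0$.
\end{itemize}
Do the same for Bob, with $\mu$, a space $\cB$, and parities $b_i$. The Schmidt coefficients of $\psi$ and the distribution of $\nu$ are unchanged.

{\em (ii) Sorting the sites.} A site is of class 1 if its two letters lie in
\[
\mathcal G=(\cA_+\otimes\cB_+)\oplus(\cA_-\otimes\cB_-).
\]
It is of class 2 if they lie in $\cA_+\otimes\cB_-$ or $\cA_-\otimes\cB_+$, and of class 3 if Alice's letter lies in $\cA_0$. Otherwise it is of class 4, and then Bob's letter lies in $\cB_0$.

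For each assignment of classes to sites, decompose the corresponding subspace under the permutations $W$ within each class. This gives four diagrams. Let $r_1,\dots,r_4$ be their first rows. The sum, over all assignments, of the components with four given diagrams is a multiple of the representation induced from them. Hence $r_1,\dots,r_4$ and $\nu$ commute, and (R2) gives
\begin{equation}\label{split}
\nu_1\le r_1+r_2+r_3+r_4 .
\end{equation}
Among more than $2K^2$ sites of class 2, two must carry the same pair of letters. By (\ref{sign}), exchanging them gives the factor $-1$. So no vector is invariant under the permutations of that many sites, and $r_2\le2K^2$.

{\em (iii) Classes 3 and 4 contribute little.} Let $m=\lceil\delta N\rceil$. For a set $J$ of $m$ sites, let $\Sym_J$ project onto the vectors invariant under its permutations $W$. Let $D_J$ project Alice's letters in $J$ onto $\cA_0$. These two projectors commute, and
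\begin{equation}\label{cover}
\mathbf 1[r_3\ge m]\le\sum_{|J|=m}\Sym_JD_J .
\end{equation}
Indeed, for a fixed assignment of classes the right side is a central element of the group algebra of the class-3 sites. It is therefore a scalar on each irreducible component. If $r_3\ge m$, then by (R1) one of the projectors in the sum is nonzero on that component, so the scalar is at least $1$.

A diagram with $m$ boxes inside $\lambda^0$ has all hook lengths at most $2N/K$. By the hook length formula its dimension is at least
\[
\frac{m!}{(2N/K)^m}\ge\Big(\frac{\delta K}{2e}\Big)^{\delta N}\ge8^N .
\]
Let $\alpha\otimes\beta$ be a product of Schmidt vectors of $\psi$, and let $\omega$ be $\Sym_JD_J(\alpha\otimes\beta)$, normalized if it is nonzero. Alice's reduced state of $\omega$ commutes with her permutations of $J$. By (E2) its nonzero eigenvalues have multiplicity at least $8^N$, so they are at most $8^{-N}$. This bounds the squared overlap of $\omega$ with any product state, so $\|\Sym_JD_J(\alpha\otimes\beta)\|^2\le8^{-N}$.

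The Schmidt rank of $\psi$ is at most $2^N$, so Cauchy--Schwarz gives $\|\Sym_JD_J\psi\|^2\le4^{-N}$. There are at most $2^N$ sets $J$, and (\ref{cover}) yields
\begin{equation}\label{dust}
\Pr[r_3\ge\delta N]\le2^{-N}.
\end{equation}
The same bound holds for $r_4$. In (\ref{cover}) one uses Bob's projector onto $\cB_0$, which dominates the projector onto class 4.

{\em (iv) Class 1 is controlled by a single vector.} Let $\Gamma$ be the diagonal operator
\[
\Gamma=\prod_{i\text{ of class }1}(-1)^{a_i\sum_{k<i}(a_k+b_k)} .
\]
On a site of class 1 we have $a_i=b_i$. By (\ref{sign}), exchanging two such sites under $W$ gives the sign $(-1)^{(a_i+a_j)\sum_{i<k<j}(a_k+b_k)}$. This is also the factor by which $\Gamma$ changes in the exchange. So $\Gamma W\Gamma$ permutes the sites of class 1 without signs.

For a unit vector $\phi\in\mathcal G$ define
\[
n_\phi=\Gamma\sum_i\op\phi\phi_i\,\Gamma .
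\]
With $g=\dim\mathcal G=2K^2$ and the uniform measure on $\phi$, we have for every $k$
\begin{equation}\label{post}
\mathbf 1[r_1\ge k]\le(N+1)^{g^2}\int d\phi\ \mathbf 1[n_\phi\ge k].
\end{equation}
To see this, fix the classes and conjugate by $\Gamma$. By Schur's lemma the integral is a scalar on each block $\mathcal Q_\kappa\otimes[\kappa]$ of (R3). If $\kappa_1\ge k$, the integrand is a nonzero projector on $\mathcal Q_\kappa$, so the scalar is at least $1/\dim\mathcal Q_\kappa$. (This is the argument behind the postselection technique \cite{ckr}.)

{\em (v) No vector $\phi$ is occupied too often.} Fix $\phi$ and take a Schmidt decomposition
\[
\phi=\sum_k\sqrt{q_k}\,u_k\otimes v_k,\qquad q_1\ge q_2\ge\dots>0,
\]
in which each $u_k\otimes v_k$ lies in one summand of $\mathcal G$. It has at most $2K$ terms. Conjugation by $\Gamma$ leaves $(\op{u_k}{u_l}\otimes\op{v_k}{v_l})_i$ unchanged if $u_k$ and $u_l$ have equal parity. Otherwise it multiplies this operator by the string
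\begin{equation}\label{string}
(-1)^{\sum_{j<i}a_j}\otimes(-1)^{\sum_{j<i}b_j}.
\end{equation}
So $n_\phi$ is a sum of at most $4K^2N$ product operators, each of which changes $n_{u_1}$ and $n_{v_1}$ by at most one.

Let $\ell=\lfloor\sqrt N\rfloor$ and let $\chi$ be the normalized vector $n_\phi^\ell\psi$. (If that vector vanishes, (\ref{tail}) below is trivial.) Its Schmidt rank is at most $(4K^2N)^\ell\,2^{N\cE(C)}$. Using also (E1), and the fact that $u_1$ and $v_1$ have equal parity, we get
\begin{equation}\label{chi}
S(\chi)\le N(\cE(C)+o(1)),\qquad \langle n_{u_1}+n_{v_1}\rangle_\chi\le N(1+z)+2\ell .
\end{equation}

Next reduce $\phi$ to Schmidt rank two by the usual majorization measurement \cite{nielsen}. Put $q_*=\max\{q_1,1/2\}$ and choose $\gamma\in[0,\pi/2]$ with $\cos\gamma=2q_*-1$. The probability vector $q$ is a convex combination $\sum_wp_wq^w$ of vectors with entry $q_*$ at some index $k$ and $1-q_*$ at another index $l$. If $q_1>1/2$, take $k=1$ always, with weights $q_l/(1-q_1)$; if $q_1=1$, a single term without an index $l$ suffices. If $q_1\le1/2$, use the fact that the probability vectors with entries at most $1/2$ form a polytope whose vertices have two entries $1/2$. Define
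\[
M_w=\sum_j\sqrt{p_wq^w_j/q_j}\,\op{u_j}{u_j},\qquad\phi_w=\sum_j\sqrt{q_j^w}\,u_j\otimes v_j .
\]
Together with $M_\emptyset=1-\sum_j\op{u_j}{u_j}$, for which I set $\phi_\emptyset=0$, these form a measurement on $\cA$. The operator $\sum_wM_w\op{\phi_w}{\phi_w}M_w$ lies between $0$ and $1$ and has expectation $1$ in $\phi$. Hence
\begin{equation}\label{filter}
\op\phi\phi\le\sum_wM_w\op{\phi_w}{\phi_w}M_w .
\end{equation}

For an outcome $w$ with indices $k,l$, put
\[
\Pi=\op{u_k}{u_k},\quad L=\op{u_k}{u_l},\quad\Pi'=\op{v_k}{v_k},\quad L'=\op{v_k}{v_l},
\]
and form $Y$ as in (\ref{Y}). Take $L=L'=0$ if $q_1=1$, and take all four operators to be zero for $w=\emptyset$. Then
\begin{equation}\label{site}
2\op{\phi_w}{\phi_w}\le1+(\Pi+\Pi'-1)\cos\gamma+Y\sin\gamma .
\end{equation}
This is clear for $w=\emptyset$. For the other outcomes, the left side is at most
\[
(1+\cos\gamma)\,\Pi\otimes\Pi'+(1-\cos\gamma)(1-\Pi)\otimes(1-\Pi')+(L\otimes L'+L^\dagger\otimes L'^\dagger)\sin\gamma .
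\]
The right side of (\ref{site}) exceeds this by $1-\sin\gamma$ times the projector on which $\Pi$ and $\Pi'$ disagree.

Let Alice perform this measurement on every site of $\chi$. For each list of outcomes, define $\Pi_i,L_i,\Pi_i',L_i'$ from the outcome at site $i$. Attach the two factors of (\ref{string}) to $L_i$ and $L_i'$ when the parities require it. The strings commute with all the projectors, so the Lemma applies to the state after the measurement.

Let $y\le1$ be the average of $\langle Y_i\rangle$ over sites and outcomes. A local measurement does not increase the entropy of entanglement on average. So the Lemma and convexity give $N\cE(y)\le S(\chi)$. By (\ref{chi}) and the uniform continuity of the inverse of $\cE$ on $[0,1]$, we get $y\le C+o(1)$.

The operators $M_w$ commute with $\Gamma$, $n_{u_1}$ and $n_{v_1}$. If $\cos\gamma>0$, then $\Pi_i\le\op{u_1}{u_1}_i$ and $\Pi_i'\le\op{v_1}{v_1}_i$ for all outcomes. Conjugate (\ref{filter}) and (\ref{site}) by $\Gamma$, sum over the sites, and use (\ref{chi}):
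\[
\frac{2\langle n_\phi\rangle_\chi}N-1\le\Big(z+\frac{2\ell}N\Big)\cos\gamma+y\sin\gamma\le\sqrt{z^2+C^2}+o(1).
\]
For large $N$ this says $\langle n_\phi^{2\ell+1}\rangle_\psi\le(F+\delta)N\langle n_\phi^{2\ell}\rangle_\psi$. By Jensen's inequality the left side is at least $\langle n_\phi^{2\ell}\rangle_\psi^{1+1/(2\ell)}$. Therefore $\langle n_\phi^{2\ell}\rangle_\psi\le[(F+\delta)N]^{2\ell}$. Since $F<2$, Markov's inequality gives
\begin{equation}\label{tail}
\Pr{}_\psi[n_\phi\ge(F+2\delta)N]\le(1-\delta/4)^{2\ell},
\end{equation}
uniformly in $\phi$.

Combining (\ref{split}), (\ref{dust}), (\ref{post}) and (\ref{tail}) with $r_2\le2K^2\le\delta N$ proves the Proposition. For large $N$ one may take $\xi_N=2^{1-N}+(N+1)^{g^2}(1-\delta/4)^{2\ell}$.

\medskip
{\bf Third}, the swap tests estimate simple functions of the three diagrams. For $R=U,V,W$, let $T_R$ be the average of $R$ over all transpositions. It is central, and by Frobenius' formula it acts on $[\kappa]$ as
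\[
c(\kappa)=\binom N2^{-1}\Big[\sum_i\binom{\kappa_i}2-\sum_j\binom{\kappa_j'}2\Big].
\]
The first sum is at least $\binom{\kappa_1}2$ and the second is at most $\binom{N-\kappa_1+1}2$. So $c(\kappa)\ge(2\kappa_1-N-1)/(N-1)$. Together with the same bound for the transposed diagram, this gives
\[
\kappa_1\le\tfrac N2(1+c(\kappa))+1,\qquad\kappa_1'\le\tfrac N2(1-c(\kappa))+1 .
\]
Consequently
\begin{equation}\label{z}
z\le\tfrac12|c(\lambda)+c(\mu)|+2/N .
\end{equation}
Also $c(\nu)\le\sum_i(\nu_i/N)^2$. If $\nu_1\le F'N$ with $F'\ge1/2$, it follows that
\begin{equation}\label{cnu}
2c(\nu)-1\le(2F'-1)^2 .
\end{equation}

Let $\hat T_R$ be the average of $R$ over the $N/2$ transpositions of the random pairing. Then $\hat s=1-2\hat P$ is the measured value of $(\hat T_U+\hat T_V)/2$, and $\hat t=1-2\hat Q$ is that of $\hat T_W$. Clearly $\mathbb E\,\hat T_R=T_R$.

Both $\mathbb E\,\hat T_R^2$ and $T_R^2$ are averages of products of two random transpositions. In each case the two are disjoint with probability at least $1-4/N$, and they are then uniformly distributed over disjoint pairs. Hence
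\[
\big\|\mathbb E(\hat T_R-T_R)^2\big\|=\big\|\mathbb E\,\hat T_R^2-T_R^2\big\|\le8/N .
\]
The operators $\hat T_R$ and $T_R$ commute. By Chebyshev's inequality, their values differ by more than $N^{-1/4}$ with probability at most $8N^{-1/2}$, in any state.

For part (b) we may assume that $\rho$ is pure and that $x=\cE(C)$ with $C\in[0,1]$, since the claim is trivial for $x\ge1$. The projectors onto $\lambda$ and $\mu$ commute with the swap tests and do not increase the Schmidt rank, so we may also fix $\lambda$ and $\mu$. The Proposition, (\ref{z}) and (\ref{cnu}) show that, except with probability $\xi_N+24N^{-1/2}$,
\[
z\le|\hat s|+o(1)\qquad\text{and}\qquad2\hat t-1\le\big(\sqrt{z^2+C^2}+10\delta\big)^2+o(1).
\]
For large $N$ these imply $\hat C^2\le C^2+130\delta$, by (\ref{C}). Choosing $\delta$ small in terms of $\varepsilon$ proves (b), because $\cE$ is uniformly continuous.

For part (c), let $\psi$ be any pure state. Let $\psi_x$ be the part of its Schmidt decomposition with squared coefficients at least $2^{-Nx}$. This part has Schmidt rank at most $2^{Nx}$, so (b) and the triangle inequality give
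\[
\Pr{}_\psi[\cE(\hat C)>x+\varepsilon]\le\big(\sqrt{\zeta_N}+\|\psi-\psi_x\|\big)^2\le\|\psi-\psi_x\|^2+3\sqrt{\zeta_N},
\]
where I take $\zeta_N\le1$. Now $\int_0^\infty\|\psi-\psi_x\|^2dx=S(\psi)/N$. Integrating over $0\le x\le1$ therefore yields
\[
\mathbb E_\psi[\cE(\hat C)]\le S(\psi)/N+\varepsilon+3\sqrt{\zeta_N}.
\]
The left side is linear in the state. Averaging over an optimal decomposition of $\rho$, and letting $\varepsilon$ tend to zero slowly with $N$, completes the proof of the Theorem.

\medskip
The term $-P^2$ in (\ref{C}) is precisely the cost of not knowing the dimension. Suppose the systems are known to be qubits. Then $\lambda$ and $\mu$ have at most two rows, and for $N\ge4$ Frobenius' formula gives $(2\lambda_1/N-1)^2\le2c(\lambda)-1+4/N$. So (\ref{z}) improves to $z^2\le c(\lambda)+c(\mu)-1+4/N$. The same proof then gives (b) and (c) with $\hat C^2=4(\hat P-\hat Q)$, truncated to $[0,1]$, which is the value found in \cite{mb,enk09}.

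For qubits, block-matrix inequalities related to (\ref{chain}) have recently determined the entanglement cost, and have shown that $E_F$ is strongly superadditive for a qubit--qudit pair \cite{fang,dong,adesso}. Those theorems start from a given qubit and its reduced state. In the present problem neither is given, and steps (i)--(v) extract suitable two-level systems from the permutation symmetry alone. Mixtures of bosonic and fermionic letters are familiar from the characters of the infinite symmetric group \cite{thoma,vk}. Their use against the swap test extends the locally antisymmetric pairs of \cite{enk06,enk09}, which random pairing does defeat.

What, then, does the easy measurement prove? With a pairing known to the source it proves nothing, as Ref.~\cite{enk06} says. With a random pairing and many copies it proves entanglement exactly when $Q<P(1-P)$, and the amount is $\cE(C(P,Q))$. The ideal data $P=1/4$, $Q=0$, which the formula of \cite{walborn} reads as one ebit per copy, guarantee $h(1/4)\approx0.81$ ebit per copy and no more. The sources (\ref{sigma}) give Alice and Bob equal frequencies, so for such data nothing is gained by recording the two frequencies separately.

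Three limitations remain. The swap tests themselves are trusted. The theorem bounds entanglement of formation, and is not a security proof for key distribution. Finally, $K$ grows exponentially in $1/\delta$, so the convergence proved here is slow, and I make no claim about the number of copies a practical test would need.

\end{document}
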